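# Exchangeable measures on Markov subshifts without aperiodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ergodic exchangeable measures of an arbitrary multidimensional topological Markov shift. Allowing activities to degenerate to $0$ or $\infty$, we show that each of them is site-Gibbs at infinity, and that the recurrent ones are site-Gibbs. Aaronson and Nakada proved that the globally supported ones are site-Gibbs when the shift is irreducible and strongly aperiodic. We remove irreducibility, and show that aperiodicity cannot be removed: in every dimension $d\ge2$, some corner gluing shift has a globally supported, ergodic, exchangeable measure singular to all site-Gibbs probabilities.

## Introduction

Fix a finite set $S$ of *spins* and write $Q_r:=[-r,r]^d\cap\mathbb Z^d$. A *topological Markov shift* (TMS) is a nonempty set $X\subset S^{\mathbb Z^d}$ obtained by prescribing which configurations may be seen on the translates of $Q_1$. It is invariant under the shifts $(T_nx)_k:=x_{n+k}$, and it carries the *tail* and *exchangeable* relations
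$$\mathfrak T:=\{(x,y)\in X^2:\ x_n=y_n\text{ for all but finitely many }n\},$$
$$\mathcal E:=\{(x,y)\in X^2:\ y\text{ arises from }x\text{ by permuting finitely many coordinates}\}.$$

A measure on $X$ is

- *exchangeable* if it is $\mathcal E$-invariant;
- *site-Gibbs* if the spins have positive activities such that a finite change of configuration multiplies the measure by the activities gained and divides it by those lost;
- *global* if no nonempty open set is null.

Site-Gibbs measures are exchangeable. We are concerned with the converse, for ergodic probabilities.

On the full shift the converse is de Finetti's theorem [HS], with zero activities allowed. Georgii [G] and Preston [P] extended it to canonical Gibbs states. Aizenman, Goldstein and Lebowitz [AGL] proved an equivalence of ensembles under regularity assumptions on the state. Petersen and Schmidt [PS] settled the shift-invariant case on $\mathbb Z$-TMS's. One-sided shifts are treated in [ANSS] and [ANS], and the exchangeable ergodicity of multidimensional Gibbs measures in [S].

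For multidimensional TMS's, the strongest converse known to us is theorem 2 of Aaronson and Nakada [AN]. It says that a global, ergodic, exchangeable probability is site-Gibbs if $X$ is irreducible and *strongly aperiodic*. The latter condition excludes shifts with frozen configurations, such as the domino shift.

Theorems 1 and 2 below assume nothing about $X$ and do not assume globality. Theorem 1 identifies the recurrent exchangeable measures, among them the shift-invariant ones, and describes the others at infinity. Theorem 2 shows that an ergodic exchangeable measure which is not site-Gibbs must freeze at infinity. It contains theorems 1 and 2 of [AN].

The remaining question is whether the theorem of [AN] holds on every irreducible TMS. Theorem 3 shows that it does not, for any $d\ge2$. In the hierarchy of mixing conditions of [BPS], it holds under uniform filling and fails under the next condition, corner gluing.

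We use the skew products of [ANSS] and [AN], and we apply de Finetti's theorem to interchangeable blocks, which is a classical device (compare [AGL], [DF] and theorem 2.11 of [PS]). The example uses a Peierls estimate. Definitions are in §0, statements in §1 and proofs in §§2–4.

## §0 Definitions

### 0.1 Charges and holonomies

Throughout, $X$ is a TMS and $G:S\to\mathbb G$ takes values in a countable Abelian group. If $(x,y)\in\mathfrak T$, we call $y$ a *partner* of $x$ with *charge*
$$\Psi(x,y):=\sum_n\big(G(y_n)-G(x_n)\big).$$
The charges generate a finitely generated group $\mathbb H$. Put $\mathcal R:=\{(x,y)\in\mathfrak T:\Psi(x,y)=0\}$. For $G=\sharp:S\to\mathbb Z^S$, $\sharp(s):=\delta_s$, we have $\mathcal R=\mathcal E$.

A *holonomy* is a Borel bijection $\pi:A\to B$ sending each point to a partner. It is a *$g$-holonomy* if $\Psi(x,\pi x)\equiv g$. A measure is $\mathcal R$-invariant if the $0$-holonomies preserve it, and *$\mathfrak T$-nonsingular* if all holonomies preserve its null sets.

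We write $\mathcal P_e(X,\mathcal R)$ for the $\mathcal R$-invariant, $\mathcal R$-ergodic probabilities. Every $\mathcal R$-invariant probability is a unique mixture of these (see [FM], [GS]).

### 0.2 Moves

A *pattern* is a restriction $a=x|_{Q_r}$ with $x\in X$. It *occurs at $n$* in the points of $[a]_n:=\{x:(T_nx)|_{Q_r}=a\}$.

A *move* is a pair $(a,b)$ of patterns on the same $Q_r$, $r\geq2$, which agree off $Q_{r-2}$. Its charge is $g=\sum_k(G(b_k)-G(a_k))$. Since $X$ is a TMS, overwriting $a$ with $b$ defines a homeomorphism $\pi_n:[a]_n\to[b]_n$, which is a $g$-holonomy. Moves on disjoint cubes can be made simultaneously. Every $g$-holonomy is a countable disjoint union of restrictions of maps $\pi_0$ coming from moves of charge $g$.

### 0.3 Conformal measures

An *extended homomorphism* is a map $H:\mathbb H\to[-\infty,\infty]$ with $H(-g)=-H(g)$, and with $H(g+h)=H(g)+H(h)$ whenever the right side is defined. A measure $p$ is *$H$-conformal* if
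$$p(\pi A)=e^{H(g)}p(A)\quad\text{for every $g$-holonomy }\pi:A\to\pi A\text{ with }H(g)<\infty. \tag{0.1}$$
Such a measure is $\mathcal R$-invariant. For a probability it suffices to check that $p([b]_0)=e^{H(g)}p([a]_0)$ for all moves with $H(g)<\infty$, because a move can be enlarged to any bigger cube.

We call $p$ *site conformal* if it is $H$-conformal for a real-valued $H$. Such an $H$ extends to a homomorphism $\mathbb G\to\mathbb R$, so this is the $H\circ G$-conformality of [AN]. For $G=\sharp$ it is the site-Gibbs property.

Infinite values of $H$ express degenerate activities. If $H(g)=\infty$, then (0.1) for $-g$ says that almost no point has a partner of charge $g$.

### 0.4 Recurrence and frozen subshifts

A probability is *recurrent* if, for almost every $x$, each pattern occurring in $x$ occurs infinitely often. By Poincaré's theorem, shift-invariant probabilities are recurrent. A probability is *asymptotic to* a subshift $Y$ if, for almost every $x$, all limit points of $T_nx$ as $n\to\infty$ lie in $Y$.

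For $K\subset\mathbb H$, the *$K$-frozen subshift* is
$$X_K:=\{x\in X:\ \Psi(x,y)\in K\text{ for every partner }y\text{ of }x\}.$$
A *half-space* is a set $K=\{\lambda\le0\}$, where $\lambda:\mathbb H\to\mathbb R$ is a nonzero homomorphism. In this case $X_K$ is a set of ground states.

In [AN], $G$ is *strongly aperiodic* if for each proper subgroup $K$ of $\mathbb H$ there is a finite set on which every configuration has a compatible replacement with charge outside $K$. By compactness, this says that $X_K=\emptyset$ for all proper subgroups $K$.

### 0.5 Gluing

We use two conditions from [BPS]. The shift $X$

- has the *uniform filling property* if there is an $r$ such that, for all $x,x'\in X$ and every box $Q$, some point agrees with $x'$ on $Q$ and with $x$ off $Q+Q_r$;
- is *corner gluing* if there is an $r$ such that, for all $x,x'\in X$, every orthant $O=n+\{0,1,\dots\}^d$ and every box $Q$ with $Q+Q_r\subset O$, some point agrees with $x'$ on $Q$ and with $x$ off $O$.

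One has: strongly irreducible $\Rightarrow$ uniform filling $\Rightarrow$ corner gluing $\Rightarrow$ block gluing $\Rightarrow$ mixing $\Rightarrow$ irreducible.

## §1 Main Results

### 1.1 Exchangeable measures on an arbitrary TMS

**Theorem 1.** *Let $X$ be any $\mathbb Z^d$-TMS and let $p\in\mathcal P_e(X,\mathcal R)$.*

*a) The measure $p$ is the restriction to a Borel set of a $\sigma$-finite, site conformal measure.*

*b) There is an extended homomorphism $H$ such that every weak limit point of $p\circ T_n$, as $n\to\infty$, is $H$-conformal. If $p$ is recurrent, then $p$ itself is $H$-conformal.*

**Corollary 1.1.** *On any $\mathbb Z^d$-TMS, a shift-invariant, shift-ergodic probability is $\mathcal R$-invariant if and only if it is $H$-conformal for some extended homomorphism $H$.*

**Remarks.**

1) Corollary 1.1 is the $d$-dimensional counterpart of theorem 6.2 of [PS]. By block recoding, theorems 1 and 2 apply to all shifts of finite type and to all $G$ depending on finitely many coordinates.

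2) Recurrence is needed in b), even for $d=1$. Let $X=\{x\in\{-1,0,1\}^{\mathbb Z}:x_nx_{n+1}\ge0\ \forall n\}$, $G=\sharp$ and $x_n=\operatorname{sgn}n$. The $\mathcal E$-class of $x$ is $\{x\}$, so the point mass at $x$ is exchangeable and ergodic. The partners $T_{\pm1}x$ have opposite charges, so this point mass is $H$-conformal for no $H$. The example also shows that corollary 2.1 of [AN] needs a further hypothesis.

### 1.2 The obstruction to conformality

**Theorem 2.** *Let $X$ be any $\mathbb Z^d$-TMS, and suppose that $p\in\mathcal P_e(X,\mathcal R)$ is not site conformal. Then:*

*a) $p$ is not $\mathfrak T$-nonsingular;*

*b) $p$ is asymptotic to $X_K$, where $K$ is a half-space or a subgroup of prime index in $\mathbb H$;*

*c) if $p$ is global, then $K$ can be taken to be a subgroup of prime index.*

**Remarks.**

1) Part a) gives theorem 1 of [AN] without irreducibility, tail transitivity or globality. Part c) gives theorem 2 of [AN] without irreducibility, and requires only that $p$ not be asymptotic to the subshifts which strong aperiodicity declares empty.

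2) In particular, a global, recurrent $p\in\mathcal P_e(X,\mathcal R)$ is site conformal on every TMS.

3) For strongly irreducible $X$, a measure $p\in\mathcal P_e(X,\mathcal R)$ is either global and site conformal, or asymptotic to a set of ground states, and never both (proposition 3.1).

### 1.3 Aperiodicity cannot be dropped

**Theorem 3.** *For every $d\ge2$ there are a corner gluing $\mathbb Z^d$-TMS $X$ and a global $p\in\mathcal P_e(X,\mathcal E)$ which is singular to every site-Gibbs probability on $X$.*

**Remarks.**

1) By proposition 3.1, corner gluing cannot be replaced by uniform filling. Nor can $d$ be $1$: an irreducible $\mathbb Z$-TMS with a global, ergodic, exchangeable probability has period one, and so is strongly irreducible.

2) Thus "$\sigma$-finite" cannot be improved to "finite" in theorem 1 a), even for global $p$.

3) Strong aperiodicity is not necessary for all global ergodic exchangeable probabilities to be site-Gibbs, as the domino shift shows (proposition 3.3). We do not characterize the shifts with this property. We also do not treat the spectral results of [AN].

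## §2 Recurrent charges and the proof of theorem 1

Fix $p\in\mathcal P_e(X,\mathcal R)$. The set of points having a partner of charge $g$ is $\mathcal R$-invariant, so its measure is $0$ or $1$. Let $D$ be the set of $g$ for which it is $1$. If $g\notin D$, then every $g$-holonomy has null domain.

Likewise, a given pattern occurs infinitely often with probability $0$ or $1$. In the second case we call it *$p$-recurrent*. Let $C$ be the semigroup generated by $0$ and the charges of the moves $(a,b)$ with $a$ $p$-recurrent. Such a move can be made far away from any given finite change, so
$$C\subset D\quad\text{and}\quad D+C\subset D. \tag{2.1}$$

The first lemma isolates an argument from §§2–3 of [AN].

**Skew product lemma.** *There are a group $\mathbb K\subset D$ and a homomorphism $H_0:\mathbb K\to\mathbb R$ such that, for every $g$-holonomy $\pi:A\to B$:*

*(i) if $g\in\mathbb K$, then $p(B)=e^{H_0(g)}p(A)$;*

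*(ii) if $g\notin\mathbb K$, then $p\circ\pi$ and $p|_A$ are mutually singular.*

*Proof.* On $X\times\mathbb H$, declare $(x,t)$ equivalent to $(y,t+\Psi(x,y))$ for $(x,y)\in\mathfrak T$. On $X\times\{0\}$ this relation is $\mathcal R$. Hence $p$ extends uniquely to a $\sigma$-finite invariant measure $m$ carried by the saturation of $X\times\{0\}$, and $m$ is ergodic.

The translates $m_g(A\times\{t\}):=m(A\times\{t-g\})$ are also invariant and ergodic, so each is proportional or singular to $m$. Let $\mathbb K$ be the group of $g$ for which $m_g$ is proportional to $m$, and write $m_g=e^{H_0(g)}m$ there.

Put $q_g(A):=m(A\times\{-g\})$, so that $q_0=p$. For all $h\in\mathbb H$,
$$q_{g+h}=e^{H_0(g)}q_h\ \ (g\in\mathbb K),\qquad q_{g+h}\perp q_h\ \ (g\notin\mathbb K). \tag{2.2}$$
Invariance of $m$ gives, for a $g$-holonomy $\pi$ and a Borel subset $A'$ of its domain,
$$q_h(\pi A')=q_{g+h}(A'). \tag{2.3}$$
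Taking $h=0$ proves (i) and (ii). Finally, $q_g$ is carried by the points having a partner of charge $g$, whence $\mathbb K\subset D$. ∎

*Proof of theorem 1 a).* Extend $H_0$ to a homomorphism $H_1:\mathbb H\to\mathbb R$. By (2.2), the measure $e^{-H_1(h)}q_h$ depends only on the coset $h+\mathbb K$, and distinct cosets give mutually singular measures. Their sum over the cosets is therefore $\sigma$-finite and restricts to $p$ on a suitable Borel set. It is $H_1$-conformal by (2.3). ∎

**Exchange lemma.** *Let $(a,b)$ be a move on $Q_r$ of charge $g$, with $a\ne b$. Let $L\subset\mathbb Z^d$ be an enumerated set such that the cubes $n+Q_r$, $n\in L$, are disjoint and $a$ almost surely occurs at infinitely many $n\in L$.*

*Then the frequency of $b$, among the sites of $L$ at which $a$ or $b$ occurs, exists and is almost surely a constant $\theta\in[0,1)$. Moreover:*

*(i) if $\theta>0$, then $g\in\mathbb K$ and $e^{H_0(g)}=\theta/(1-\theta)$;*

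*(ii) if $-g\in D$, then $\theta>0$.*

*Proof.* Let $n_1,n_2,\dots$ be the sites of $L$ at which $a$ or $b$ occurs in $x$, in the given order. Put $\xi_j=0$ or $1$ according as $a$ or $b$ occurs at $n_j$. Let $\bar x$ be obtained from $x$ by writing $a$ at every $n_j$. Then $\bar x$ determines the $n_j$, and $(\bar x,\xi)$ determines $x$.

Transposing two terms of $\xi$ is a $0$-holonomy which fixes $\bar x$. So $\xi$ is an exchangeable sequence given $\bar x$. By de Finetti's theorem the frequency $\theta$ exists, and given $\bar x$ and $\theta$, the $\xi_j$ are independent with mean $\theta$. The frequency is $\mathfrak T$-invariant, hence almost surely constant. We have $\theta<1$ because $a$ occurs along $L$.

On the event $n=n_j$, the map $\pi_n$ changes $\xi_j$ from $0$ to $1$ and does nothing else. Therefore
$$(1-\theta)\,p(\pi_nA)=\theta\,p(A)\qquad(n\in L,\ A\subset[a]_n). \tag{2.4}$$
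Some $[a]_n$ with $n\in L$ has positive measure, so (i) follows from the skew product lemma.

Now suppose that $-g\in D$. There is a move $(c,c')$ of charge $-g$ with $p([c]_0)>0$. There is also an $n\in L$, with $n+Q_r$ disjoint from the cube of $c$, such that $p([c]_0\cap[a]_n)>0$. Making both moves is a $0$-holonomy from this set into $[b]_n$. Thus $p([b]_n)>0$, and $\theta>0$ by (2.4). ∎

If $a$ is $p$-recurrent, some coset of $(2r+1)\mathbb Z^d$ can serve as $L$. We deduce that
$$C\cap(-D)\subset\mathbb K. \tag{2.5}$$
Indeed, let $g=g_1+\dots+g_k$ be a sum of generators of $C$, with $-g\in D$. By (2.1), each $-g_i=-g+\sum_{j\ne i}g_j$ lies in $D$. So each $g_i$ lies in $\mathbb K$ by the exchange lemma.

**Ordering lemma.** *There is an extended homomorphism $H$, which can be chosen to depend only on $(C,\mathbb K,H_0)$, with $H=H_0$ on $\mathbb K$ and $H=-\infty$ on $C\setminus\mathbb K$.*

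*Proof.* Let $\mathbb K'$ be the group of elements of $\mathbb H$ having a positive multiple in $\mathbb K$. Then $H_0$ extends uniquely to $\mathbb K'$, and $\mathbb H/\mathbb K'$ is torsion-free.

No nonempty sum of elements of $C\setminus\mathbb K$ lies in $\mathbb K'$. Otherwise some such sum lies in $\mathbb K$, and any one of its terms $c$ satisfies $-c\in\mathbb K+C\subset D$. This contradicts (2.5).

Hence the image of $C\setminus\mathbb K$ in $\mathbb H/\mathbb K'$ lies in a set $N$ which is maximal among those closed under addition and not containing $0$. If $g\ne0$ and $g\notin N$, maximality gives $-kg\in N$ for some $k\ge1$. If also $-g\notin N$, then $lg\in N$ for some $l\ge1$, and we get $0\in N$. So $\mathbb H/\mathbb K'$ is the disjoint union of $N$, $\{0\}$ and $-N$. Set $H=-\infty$, $H_0$ and $+\infty$ on their respective preimages. ∎

*Proof of theorem 1 b).* Take $H$ as in the ordering lemma. Let $(a,b)$ be a move of charge $g$ with $H(g)<\infty$. We claim that if $a$ or $b$ is $p$-recurrent, then
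$$p([b]_n)=e^{H(g)}p([a]_n)\qquad\text{for all }n. \tag{2.6}$$
If $g\in\mathbb K$, this is the skew product lemma. Suppose that $g\notin\mathbb K$.

The pattern $b$ is not $p$-recurrent, since otherwise $-g\in C\setminus\mathbb K$ and $H(g)=\infty$. So $a$ is $p$-recurrent, $g\in C\setminus\mathbb K$ and $H(g)=-\infty$. By (2.5), $-g\notin D$, so $p([b]_n)=0$. This proves (2.6).

If neither pattern is $p$-recurrent, then $p([a]_n)$ and $p([b]_n)$ tend to $0$ as $n\to\infty$. They vanish for all $n$ when $p$ is recurrent. Both assertions now follow from the criterion in 0.3. ∎

*Proof of corollary 1.1.* Only the forward implication needs proof. Let $p=\int\omega\,d\nu(\omega)$ be the $\mathcal R$-ergodic decomposition. By its uniqueness, $\nu$ is invariant under the maps $\omega\mapsto\omega\circ T_k$, and it is ergodic for them because $p$ is shift-ergodic. Since $p$ is recurrent, so is $\nu$-almost every $\omega$.

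For recurrent $\omega$, the set $C=D$ consists of the charges of the moves with $\omega([a]_0)>0$. Also $\mathbb K=C\cap(-C)$, and $e^{H_0(g)}=\omega([b]_0)/\omega([a]_0)$ for any such move of charge $g\in\mathbb K$. So the data $(C,\mathbb K,H_0)$ depend measurably on $\omega$. They are unchanged by shifts, hence $\nu$-almost surely constant. Thus almost all $\omega$ are $H$-conformal for one and the same $H$, and so is $p$. ∎

## §3 Frozen subshifts and the proof of theorem 2

We keep the notation of §2. Let $Y$ be the set of $y\in X$ such that every $y|_{Q_r}$ is $p$-recurrent. For almost every $x$, this is the set of limit points of $T_nx$ as $n\to\infty$. It is nonempty and closed, and $Y\subset X_C$.

*Proof of theorem 2.* Since $p$ is not site conformal, $\mathbb K\ne\mathbb H$.

a) Suppose that $p$ is $\mathfrak T$-nonsingular. By (ii) of the skew product lemma, a $g$-holonomy with $g\notin\mathbb K$ has null domain and range. So $p$ is $H_1$-conformal for any real homomorphism $H_1$ extending $H_0$, a contradiction.

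b) We have $C\ne\mathbb H$, for otherwise $\mathbb K=\mathbb H$ by (2.1) and (2.5). If $C$ lies in a half-space, we are done.

If not, the convex cone spanned by $C$ is all of $\mathbb H\otimes\mathbb R$. For $c\in C$, the vector $-c$ is then a nonnegative combination of elements of $C$, and the coefficients can be taken rational. Hence $-kc\in C$ for some $k\ge1$, and $-c=-kc+(k-1)c\in C$. So $C$ is a proper subgroup of the finitely generated group $\mathbb H$, and it lies in a subgroup of prime index.

c) If $p$ is global, the charge of every move, and its negative, lie in $D$. By (2.5), the generators of $C$ lie in $\mathbb K$. Take for $K$ a subgroup of prime index containing $\mathbb K$. ∎

**Proposition 3.1.** *Suppose that every $\mathfrak T$-class is dense in $X$, as happens under uniform filling. For $p\in\mathcal P_e(X,\mathcal R)$, the following are equivalent:*

*(i) $p$ is site conformal;*

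*(ii) $p$ is global;*

*(iii) there is no half-space $K$ such that $p$ is asymptotic to $X_K$.*

*Proof.* (i)⇒(ii). The support of $p$ is closed and $\mathfrak T$-invariant.

(ii)⇒(iii). Let $(a,b)$ be a move with $a$ $p$-recurrent. By globality and (ii) of the exchange lemma, $b$ is $p$-recurrent. So $Y$ is $\mathfrak T$-invariant, whence $Y=X$. But $X=X_{\{\lambda\le0\}}$ forces $\lambda=0$, since $\Psi$ is antisymmetric.

(iii)⇒(i). Let $x\in X$ and let $(a,b)$ be a move of charge $g$. Choose a partner $y\in[a]_0$ of $x$. Then $g=\Psi(x,\pi_0y)-\Psi(x,y)$. So the charges of the partners of $x$ generate $\mathbb H$, and $X_K=\emptyset$ for every proper subgroup $K$. Apply theorem 2 b). ∎

**Proposition 3.2.** *If $\mathbb H=\mathbb Zg$ is infinite cyclic and $g\in C$, then $p$ is $H$-conformal for some extended homomorphism $H$.*

*Proof.* If $-jg\in D$ for some $j\ge1$, then $-g\in D$ by (2.1), and $\mathbb K=\mathbb H$ by (2.5). Otherwise every $jg$-holonomy with $j\ge1$ has null range, and $H(g)=-\infty$ will do. ∎

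### Example: the hard-core model

Here $S=\{0,1\}$ and adjacent $1$'s are forbidden. In any pattern on $Q_3$, a particle can be removed from $Q_1$ or added at the origin. So proposition 3.2 always applies. Every ergodic exchangeable probability, global or not, is therefore a Gibbs measure with activity in $[0,\infty]$.

### Example: dominoes

Let $X$ be the shift of domino tilings of the plane, the spin of a cell recording which half of which kind of domino covers it. A brick wall tiling has no partner but itself, so $\sharp$ is not strongly aperiodic.

**Proposition 3.3.** *Every ergodic exchangeable probability on the domino shift is either $H$-conformal for some extended $H$, or uniform on a finite set. The global ones are site-Gibbs.*

*Proof.* Call a vertex of the grid *flippable* if the four cells around it are covered by two dominoes. Let $g$ be the charge of turning such a pair from horizontal to vertical. A finite retiling changes the number of dominoes crossing any vertical grid line by an even amount, so $\mathbb H=\mathbb Zg$. If there are almost surely infinitely many flippable vertices, then $g$ or $-g$ lies in $C$, and proposition 3.2 applies.

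Otherwise there is a box of vertices $\Lambda$ such that the set $A$ of tilings with no flippable vertex outside $\Lambda$ has positive measure. We use Thurston's height function [T]. Colour the cells as a chessboard and orient each edge so that a black cell is on its left. The height $h_x$ changes along an edge by $-3$ if the edge bisects a domino of $x$, and by $+1$ otherwise. A vertex which is not flippable has both an outgoing and an incoming edge with increment $+1$.

Let $x,y\in A$ be partners, normalized so that $\Delta:=h_y-h_x$ has finite support. Suppose that $\Delta(v)>0$. Starting from $v$, follow outgoing edges on which $h_y$ rises by $1$. This path is self-avoiding and $\Delta$ does not decrease along it, so it must reach $\Lambda$. The same holds for a path following, backwards, incoming edges on which $h_x$ rises by $1$. Hence $\Delta>0$ somewhere on $\Lambda$, and
$$h_y(v)\le\max_\Lambda h_y-\operatorname{dist}(v,\Lambda),\qquad h_x(v)\ge\min_\Lambda h_x+\operatorname{dist}(v,\Lambda), \tag{3.1}$$
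where distances are taken in the grid.

Fix $v_0$ with $2\operatorname{dist}(v_0,\Lambda)>3\operatorname{diam}\Lambda$. Choose a cylinder $E$ with $p(A\cap E)>0$ which determines the height increments on a box containing $\Lambda$ and $v_0$.

Suppose that $x\neq y$ are partners in $A\cap E$. Interchanging them if necessary, we have $\Delta>0$ somewhere. Then $\Delta$ is a positive constant on this box. So (3.1) at $v_0$ gives
$$2\operatorname{dist}(v_0,\Lambda)\le\max_\Lambda h_x-\min_\Lambda h_x\le3\operatorname{diam}\Lambda,$$
a contradiction. Thus $A\cap E$ meets each $\mathcal E$-class at most once. By ergodicity $p$ has an atom, and so it is uniform on a finite class.

A global measure is not finitely supported, and it has $\pm g\in D$, which forces $H$ to be finite. ∎

## §4 A pinned charge and the proof of theorem 3

Fix $d\ge2$ and $G=\sharp$. We first build an auxiliary shift in which finite changes are possible only around a point where several infinite rays meet. Any pattern can be installed there inside a frame, at a cost which keeps the frame small. One ray carries a signed segment whose length costs nothing. Under a Gibbs measure this segment would run off to infinity, while under an exchangeable measure its length can be held by conservation of charge.

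The corner rule below is modelled on the wire shift of [BPS]. Realizing weights as multiplicities of spins follows Burton and Steif [BS].

### 4.1 The skeleton

Put $\mathbf 1:=(1,\dots,1)$ and $V:=\{-1,1\}^d\setminus\{-\mathbf 1\}$. The alphabet $\Sigma$ consists of a *black* symbol $\bullet$ and of *white* symbols $(U,\sigma)$. Here $U\subset V$ and $\sigma\in\{-1,0,1\}$, with $\sigma=0$ unless $\mathbf 1\in U$.

The symbol $(U,\sigma)$ *carries* the directions in $U$ and has *sign* $\sigma$. The black symbol has sign $0$. The symbol $\circ:=(\emptyset,0)$ is *blank*. Define $Z\subset\Sigma^{\mathbb Z^d}$ by three rules:

- **(Z1)** If $n$ carries $v$, then each of $n\pm v$ is black or carries $v$.
- **(Z2)** If $v\in V$ and $n$ is the only black site in the unit cube with opposite vertices $n$ and $n+v$, then $n+v$ carries $v$.
- **(Z3)** If $n$ has nonzero sign, then $n-\mathbf 1$ is black or has the same sign.

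Let $z^*\in Z$ be black at $0$, equal to $(\{v\},0)$ at $tv$ for $t\ge1$ and $v\in V$, and blank elsewhere. Let $Z_*$ be its tail class in $Z$, which is countable. Two sites are *adjacent* if their sup-distance is $1$.

**Frame lemma.** *For each $z\in Z_*$ there are integers $\rho\ge0$ and $k\in\mathbb Z$ such that:*

*(i) the black sites lie in $Q_\rho$, include $\rho v$ for all $v\in V$, and number at least $2\rho+1$;*

*(ii) off $Q_\rho$, $z$ agrees with $z^*$, except that the sites $t\mathbf 1$ with $\rho<t\le\rho+|k|$ have sign $\operatorname{sgn}k$;*

*(iii) each connected component of the non-blank sites of $Q_\rho$ contains some $\rho v$, $v\in V$.*

*Proof.* Since $z=z^*$ far out, (Z1) gives the following.

$(*)$ If $n$ carries $v$, then $n-jv$ is black for some $j\ge1$. If moreover no $n+jv$ with $j\geq1$ is black, then $n\in\mathbb Zv$.

In particular the set $B$ of black sites, which is finite, is nonempty.

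(i) Fix $v\in V$ and a coordinate $i$. Order the sites lexicographically by the numbers $v_jn_j$, with $j=i$ first, and let $n$ be the largest site of $B$. By (Z2), $n+v$ carries $v$. By $(*)$, $n=t_vv$ is the last black site on the line $\mathbb Zv$. Hence
$$t_v=\max_{n'\in B}v_in'_i\qquad\text{for every }i.$$
Every $v\in V$ has a coordinate equal to $1$, so $t_v=t_{\mathbf 1}=:\rho$. For every $i$, some $v\in V$ has $v_i=-1$, since $d\ge2$. So $B\subset Q_\rho$.

Let $n=(j,\rho,\dots,\rho)$ be the first site of the run of black sites in direction $e_1$ which ends at $\rho\mathbf 1$. Put $v=(-1,1,\dots,1)\in V$. By (Z2), $n+v$ carries $v$, and no black site lies ahead of it. By $(*)$, $j=-\rho$. So the run has $2\rho+1$ sites.

(ii) Suppose that $n\notin Q_\rho$ carries $v$. By $(*)$, some $n-jv$ lies in $Q_\rho$. By convexity no $n+jv$ does, so $n=tv$ with $t>\rho$. Conversely, all these sites carry $v$, by applying (Z1) from far out. The description of the signs follows from (Z3).

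(iii) Suppose that a component contains no $\rho v$. By (ii), none of its sites is adjacent to a non-blank site outside it. Let $n$ be its largest site in the usual lexicographic order.

If $n$ is white, it carries some $v$. Then both $n\pm v$ belong to the component, and one of them is larger than $n$. If $n$ is black, the rest of $n+\{0,1\}^d$ is blank, contrary to (Z2). ∎

Call $(\rho,z|_{Q_\rho})$ the *core* of $z$. The core and $k$ determine $z$. Since $\rho\mathbf 1$ is black, every $k\in\mathbb Z$ occurs with every core. Let $Z_j$ be the set of $z\in Z_*$ whose signs sum to $j$. Then **each $Z_j$ contains exactly one point with each core.**

### 4.2 Weights

Put $\ell:=2^d$ and let $M$ be a large integer. Define $w(\circ):=4M^\ell$, $w(\bullet):=4$, and $w:=4M^{\ell-1}$ on the other symbols. For $z\in Z_*$ put
$$W(z):=\prod_n\big(w(z_n)/w(z_n^*)\big)^d.$$

**Summability lemma.** *If $M$ is large enough, then $\sum_{z\in Z_j}W(z)$ is finite and does not depend on $j$.*

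*Proof.* The weight $W(z)$ depends only on the core, so the sum does not depend on $j$.

Suppose that the core has $N$ non-blank sites, of which $N_\bullet$ are black. By the frame lemma, $|V|\rho\le\ell(N_\bullet-1)/2$. Hence
$$W(z)^{1/d}=M^{-\ell(N_\bullet-1)-(N-N_\bullet)+|V|\rho}\le M^{-(N-1)}.$$

We also have $\rho\le N$, and the non-blank sites form at most $2^d$ connected sets, each containing a prescribed vertex of $Q_\rho$. The number of connected sets of size $j$ containing a given site is at most $3^{2dj}$. So there are at most $\kappa^N$ such cores, where $\kappa$ depends only on $d$. Take $M>\kappa$. ∎

### 4.3 The shift $X$

We now hide the skeleton on the bonds of the lattice, so that counting spins detects only the total sign.

Put $q:=M^\ell$, and enlarge $M$ so that $q\ge4|\Sigma|^2$. Let $\mathcal A:=\{0,1\}\times\mathbb Z/q\mathbb Z$, and let $\varepsilon:\mathcal A\to\{0,1\}$ be the first coordinate. Choose pairwise disjoint sets $\Omega(\zeta,\zeta')\subset\mathcal A^2$, for $\zeta,\zeta'\in\Sigma$, such that
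$$|\Omega(\zeta,\zeta')|=w(\zeta),\qquad \varepsilon(\alpha)-\varepsilon(\beta)=\text{the sign of }\zeta\ \ \text{ for }(\alpha,\beta)\in\Omega(\zeta,\zeta'), \tag{4.1}$$
and such that
$$\Omega_\circ:=\Omega(\circ,\circ)=\{((e,j),(e,j')):\ e\in\{0,1\},\ j-j'\in\{0,1\}\}.$$
This is possible because $|\Omega_\circ|=4q$, at most $4q|\Sigma|^2$ pairs are needed in all, and each of the three signs is realized by at least $q^2$ pairs.

Let $S:=\mathcal A^{2d}$, and denote the entries of a spin $s$ by $s^{+i},s^{-i}$ for $1\le i\le d$. The *value* of $x\in S^{\mathbb Z^d}$ on the bond from $n$ to $n+e_i$ is
$$x(n,i):=(x_n^{+i},\,x_{n+e_i}^{-i}).$$
Specifying $x$ is the same as specifying all its bond values. Define
$$X:=\{x:\ \text{there is a }z\in Z\text{ with }x(n,i)\in\Omega(z_n,z_{n+e_i})\text{ for all }n,i\}.$$
The point $z$ is unique. We call it the *skeleton* $\phi(x)$ of $x$.

**Gluing lemma.** *$X$ is a corner gluing TMS.*

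*Proof.* A bond value determines the skeleton symbols at both ends of the bond. Two perpendicular bonds at a site lie in a common unit cube. Two opposite bonds at a site are both perpendicular to a third, as $d\ge2$. So the consistency of these symbols, and the rules (Z1)–(Z3), can be checked on unit cubes. Thus $X$ is a TMS.

Let $x,x'\in X$, let $O$ be an orthant, and let $Q$ be a box with $Q+Q_3\subset O$. Put $O':=O+\mathbf 1$ and $Q':=Q+Q_1$. Define $z$ to be $\phi(x)$ off $O'$, $\phi(x')$ on $Q'$, and black elsewhere.

No site of $Q'$ is adjacent to a site outside $O'$, so (Z1) and (Z3) hold. A unit cube meeting $O'\setminus Q'$ meets it in at least two sites, unless it is the cube extending from the apex of $O'$ in direction $-\mathbf 1\notin V$. So (Z2) holds too.

Keep the values of $x$ on the bonds touching the complement of $O$, and those of $x'$ on the bonds touching $Q$. Give the other bonds any values compatible with $z$. This produces the required point. ∎

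### 4.4 Charges

For $g\in\mathbb Z^S$ put $u_i(g):=\sum_sg_s\big(\varepsilon(s^{+i})-\varepsilon(s^{-i})\big)$. Regrouping the sum by bonds and using (4.1), we see that $u_i(\Psi(x,y))$ is the change in total sign from $\phi(x)$ to $\phi(y)$. So all the $u_i$ restrict to the same homomorphism $u:\mathbb H\to\mathbb Z$.

Call a move *blank* if both its patterns occur in points whose skeleton is entirely blank.

**Charge lemma.** *The charges of blank moves generate $\ker u$.*

*Proof.* Let $\mathbb B\subset\ker u$ be the group they generate. Write $s[\pm i,\alpha]$ for the spin $s$ with its entry $\pm i$ replaced by $\alpha$.

Over a blank skeleton the bond values are arbitrary elements of $\Omega_\circ$, and both projections of $\Omega_\circ$ are onto $\mathcal A$. Changing one bond value therefore shows that
$$\delta_{s[+i,\alpha']}-\delta_{s[+i,\alpha]}+\delta_{t[-i,\beta']}-\delta_{t[-i,\beta]}\in\mathbb B$$
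for all $s,t\in S$ and all $(\alpha,\beta),(\alpha',\beta')\in\Omega_\circ$.

Take first $\beta=\beta'$ and then $\alpha=\alpha'$. This shows that the class of $\delta_s$ modulo $\mathbb B$ does not depend on the $\mathbb Z/q\mathbb Z$ coordinates of the entries of $s$.

Next take $\alpha=\beta=(0,0)$ and $\alpha'=\beta'=(1,0)$. This shows that raising $\varepsilon(s^{+i})$ from $0$ to $1$ adds to that class an element $\tau_i$ independent of $s$, and that raising $\varepsilon(s^{-i})$ adds $-\tau_i$.

Thus, if $s_0$ is the spin with all entries $(0,0)$, every $g\in\mathbb Z^S$ satisfies
$$g\equiv\Big(\sum_sg_s\Big)\delta_{s_0}+\sum_iu_i(g)\,\tau_i\pmod{\mathbb B}.$$
The right side vanishes for $g\in\ker u\subset\mathbb H$. ∎

### 4.5 The measure

Put $X^j:=\phi^{-1}Z_j$ and $X^*:=\phi^{-1}Z_*$. The set $X^*$ is $\mathfrak T$-invariant, and a $g$-holonomy takes points of $X^j$ into $X^{j+u(g)}$.

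Define a $\sigma$-finite measure $\mu$ on $X^*$ as follows. The fibre $\phi^{-1}(z)$ has mass $W(z)$. Within that fibre, the bond values $x(n,i)$ are independent and uniform on $\Omega(z_n,z_{n+e_i})$. By the summability lemma, $\mu(X^j)$ is finite, positive and independent of $j$.

**Uniqueness lemma.** *The measure $\mu$ is $\mathfrak T$-invariant. Let $X'$ be $X^0$ or $X^*$. Suppose that a measure on $X'$ is finite on the fibres of $\phi$ and is preserved by all holonomies between subsets of $X'$. Then it is a multiple of $\mu|_{X'}$.*

*Proof.* Let $z,z'\in Z_*$. Let $E$ be a finite set of bonds containing all those which touch a site where $z$ or $z'$ differs from $z^*$. The bond values off $E$ have the same law over $z$ as over $z'$. Over $z$, each admissible assignment of values on $E$ has mass
$$W(z)\prod_{(n,i)\in E}w(z_n)^{-1}=\prod_{(n,i)\in E}w(z^*_n)^{-1},$$
and the same holds over $z'$. So replacing one assignment by another preserves $\mu$. These replacements generate $\mathfrak T$ on $X^*$.

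Now take a measure as in the statement. On each fibre, it gives equal mass to all admissible assignments on any finite set of bonds. So it is a multiple of $\mu$ on that fibre. The replacements above show that the multiple is the same for all fibres in $X'$. ∎

*Proof of theorem 3.* Let $p:=\mu|_{X^0}/\mu(X^0)$. It is preserved by every $g$-holonomy with $u(g)=0$, so it is exchangeable.

• **$p$ is global.** Let $x\in X$ and $r\ge0$. Define $z$ to be $\phi(x)$ on $Q_{r+1}$, black on $Q_{r+2}\setminus Q_{r+1}$, and $z^*$ elsewhere. Rules (Z1) and (Z3) clearly hold. A unit cube which meets the black shell in exactly one site extends outwards from a vertex of $Q_{r+2}$, so (Z2) holds as well. Thus $z\in Z_*$.

Some point of $Z_0$ has the same core as $z$. Over that point, with positive probability, all bonds touching $Q_r$ take the values they have in $x$. So the cylinder defined by $x|_{Q_r}$ has positive measure.

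• **$p$ is $\mathcal E$-ergodic.** Let $(a,b)$ be a blank move on $Q_r$ with $a\ne b$, and put $L:=\{(2r+2)je_1:j\ge1\}$. Every skeleton in $Z_0$ is blank on $n+Q_{r+1}$ for all but finitely many $n\in L$. Given the skeleton, the patterns at these sites are independent and identically distributed. Both $a$ and $b$ have the same positive probability, because the marginals of the uniform measure on $\Omega_\circ$ are uniform.

So, $p$-almost surely, $a$ occurs infinitely often along $L$ and the frequency $\theta$ of the exchange lemma is $\frac12$. There are countably many blank moves. Hence almost every $\mathcal E$-ergodic component $\omega$ of $p$ is carried by $X^0$ and has this property for all of them.

Apply the exchange lemma to $\omega$. The charge of every blank move lies in its group $\mathbb K$, and its $H_0$ vanishes on that charge. By the charge lemma and the skew product lemma, $\omega$ is preserved by all $g$-holonomies with $u(g)=0$. The uniqueness lemma gives $\omega=p$.

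• **$p$ is singular to every site-Gibbs probability.** Suppose that $\nu$ is an $H$-conformal probability, with $H$ real-valued, and that $\nu$ is not singular to $p$. The part of $\nu$ which is absolutely continuous with respect to $p$ is exchangeable. By ergodicity it equals $cp$ for some $c>0$.

Let $(a,b)$ be a blank move of charge $g$. The map $\pi_0$ preserves $p$, multiplies $\nu$ by $e^{H(g)}$, and has a domain of positive $p$-measure. Comparing absolutely continuous parts gives $H(g)=0$. By the charge lemma, $H=\lambda u$ for some $\lambda\in\mathbb R$.

It follows that $\sum_je^{-\lambda j}\nu|_{X^j}$ is a nonzero $\mathfrak T$-invariant measure on $X^*$, finite on the fibres of $\phi$. By the uniqueness lemma it equals $c'\mu$ for some $c'>0$. Therefore
$$1\ge\nu(X^*)=c'\mu(X^0)\sum_{j\in\mathbb Z}e^{\lambda j}=\infty,$$
a contradiction. ∎
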